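\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{mainproposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\vep}{\varepsilon}
\newcommand{\La}{\Lambda}

\begin{document}
\title{Entropy, return times and the zeros of Van Eck's sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each term of Van Eck's sequence is the return time of the preceding
term, and is zero if that term is new. Van Eck proved that there are
infinitely many zeros, and Sloane asked how frequent they are. We
prove that they have density zero. More precisely, any $n$
consecutive terms contain at most $(1+o(1))\,n\log\log n/\log n$
zeros, whatever the initial data. The proof uses only that each term
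is at most the return time of its predecessor, and for this wider
class of sequences the resulting bound on the number of new values
is asymptotically optimal. We also show that the first $n$ terms
contain more than $\log n/\log\log n$ zeros for large $n$, and we
derive some consequences for the size and distribution of the terms.
\end{abstract}

\maketitle

\section{Introduction}

The time that a sequence takes to repeat itself measures the
information it carries. For an ergodic stationary process, Kac's
lemma~\cite{Kac47} says that a symbol of probability $p$ returns
after $1/p$ steps on average. Wyner and Ziv~\cite{WZ89} and Ornstein
and Weiss~\cite{OW93} showed that the return times of long words grow
exponentially, at a rate equal to the entropy. Part of this theory
needs no invariant measure. Bentley, Sleator, Tarjan and
Wei~\cite{BSTW86} and Elias~\cite{El87} encode each symbol of a text
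by how recently it last occurred, and bound the cost in terms of the
entropy of the symbol frequencies.

Much less is understood when the repetitions of a sequence are fed
back into its definition. Well-known examples are the
Ehrenfeucht--Mycielski sequence~\cite{EM92} and the Linus
sequence~\cite{BKS10}. The most direct feedback of this kind was
proposed by J.~R. van Eck in 2010 (see \cite{OEIS1}). Start with
$a_1=0$. If the value $a_i$ has occurred before, let $a_{i+1}$ be the
distance from $i$ to its latest earlier occurrence. Otherwise let
$a_{i+1}=0$. The result is \emph{Van Eck's sequence}
\begin{equation}\label{eq.VE}
0,0,1,0,2,0,2,2,1,6,0,5,0,2,6,5,4,0,5,3,0,3,2,9,0,\dots
\end{equation}
Its zeros mark the arrival of new values. So the function
$$
Z(n)=\#\{1\le i\le n: a_i=0\}
$$
also counts, up to an error of one, the distinct values among the
first $n$ terms.

Although \eqref{eq.VE} has been computed very far, little has been
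proved about it. Van Eck~\cite{OEIS1} showed that $Z(n)\to\infty$.
His argument bounds the waiting time for a new value in terms of the
largest term so far, and gives only a lower bound of iterated
logarithm type for $Z(n)$. On numerical grounds, Applegate and
Sloane~\cite{OEIS1} suggested that
\begin{equation}\label{eq.AS}
\limsup_{n\to\infty}\frac{a_n}{n}=1,
\end{equation}
and it is also expected that every non-negative integer appears. In
2017 Sloane~\cite{OEIS2} asked about the growth of $Z(n)$. He noted
that it looks at first like $0.136\,n$, and raised the possibility
that its order is really $n/\log n$. Chaffin~\cite{OEIS2} later
computed
\begin{equation}\label{eq.Chaffin}
Z(10^{12})=90\,689\,534\,032,
\end{equation}
so that more than nine percent of the first $10^{12}$ terms are
zeros. As far as we know, it has remained open whether $Z(n)/n$ tends
to zero.

We prove that it does, and that for all large $n$
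\begin{equation}\label{eq.summary}
\frac{\log n}{\log\log n}< Z(n)\le 1+\frac{n(\log\log n+4)}{\log n}.
\end{equation}
The upper bound holds in every window of length $n$ and for all
initial data. It rests on two classical inequalities. The mean
logarithm of the return times is at most the entropy of the values
\cite{BSTW86,El87}. The entropy of a distribution on $\{1,\dots,n\}$
exceeds its mean logarithm by at most about $\log\log n$ (compare
Wyner~\cite{Wy72}). In Van Eck's sequence the return times are the
values, so these inequalities say that $\log a_i$ can rise by only
about $\log\log n$ per step on average. Since new values are
distinct, if there are many of them then most are large, and the
zeros that follow them are falls of about $\log n$. The lower bound
comes from rebuilding a word out of its return times, a way of
counting words that we take from \cite{OW93}, combined with Van Eck's
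observation that periodicity propagates backwards.

We do not determine the order of magnitude of $Z(n)$, and we prove
neither \eqref{eq.AS} nor that every integer appears. We expect the
upper bound in \eqref{eq.summary} to give the true asymptotics. What
we prove in this direction is that it is optimal in the class of
sequences to which our argument applies.

The results are stated in Section~\ref{s.statement}.
Section~\ref{s.preliminaries} contains an inequality for return times
and two combinatorial lemmas. Theorems~\ref{t.upper}
and~\ref{t.lower} are proved in Section~\ref{s.zeros}, and
Proposition~\ref{p.sharp} and Theorem~\ref{t.scales} in
Section~\ref{s.applications}.

\section{Statement of the main results}\label{s.statement}

Logarithms are natural, $\log^+x=\log\max\{x,1\}$, and an
\emph{interval} is a finite set of consecutive positive integers. Let
$a=(a_i)_{i\ge1}$ be a sequence of non-negative integers. An index
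$i$ is \emph{fresh} if $a_j\ne a_i$ for all $j<i$. The \emph{return
time} at $i$ is
$$
R_i=
\begin{cases}
0 & \text{if $i$ is fresh},\\
\min\{1\le k<i: a_{i-k}=a_i\} & \text{otherwise}.
\end{cases}
$$
We write $F(I)$ for the number of fresh indices in an interval $I$,
and $D(n)=F(\{1,\dots,n\})$ for the number of distinct values among
$a_1,\dots,a_n$.

Given $s\ge1$, we say that $a$ \emph{follows Van Eck's rule from time
$s$} if $a_{i+1}=R_i$ for every $i\ge s$. The initial terms
$a_1,\dots,a_s$ are arbitrary. More generally, $a$ is \emph{dominated
from time $s$} if
$$
a_{i+1}\le R_i\quad\text{for every } i\ge s.
$$
The name \emph{Van Eck's sequence} is reserved for \eqref{eq.VE},
which follows the rule from time $1$. For this sequence
$Z(n)=D(n-1)+1$, so that
\begin{equation}\label{eq.ZD}
Z(n)-1\le D(n)\le Z(n).
\end{equation}
Our main result says that new values are rare in every dominated
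sequence.

\begin{maintheorem}\label{t.upper}
Let $a$ be dominated from time $s$. Every interval
$I\subset[s,\infty)$ with $n\ge3$ elements satisfies
$$
F(I)\le \frac{n(\log\log n+4)}{\log n}.
$$
\end{maintheorem}

Under Van Eck's rule, a term $a_{i+1}$ with $i\ge s$ vanishes exactly
when $i$ is fresh. There are only $s$ other terms, and we obtain the
following.

\begin{maincorollary}\label{c.density}
If $a$ follows Van Eck's rule from time $s$, then any $n\ge3$
consecutive terms contain at most $s+n(\log\log n+4)/\log n$ zeros.
In particular, the zeros of Van Eck's sequence have density zero, and
even upper Banach density zero.
\end{maincorollary}

This limits the size of a typical term. The return times of any one
value up to time $n$ add up to less than $n$, so Van Eck's sequence
satisfies $\sum_{i\le n}a_i\le nZ(n)$. Hence, given $\vep,\delta>0$,
at most $\delta n+Z(n)/(\vep\delta)$ indices $i\le n$ have
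$a_i\ge\vep i$. Moreover, if $D(n)\ge m\ge3$ then $n\ge m$. As
$(\log\log t+4)/\log t$ decreases for $t\ge3$, Theorem~\ref{t.upper}
then gives $m\le n(\log\log m+4)/\log m$. We record these facts.

\begin{maincorollary}\label{c.size}
In Van Eck's sequence the mean of the first $n$ terms is at most
$(1+o(1))\,n\log\log n/\log n$, and for every $\vep>0$ the set
$\{i: a_i\ge\vep i\}$ has density zero. For $m\ge 3$, at least
$m\log m/(\log\log m+4)$ terms are needed for $m$ distinct values to
appear.
\end{maincorollary}

So the linear growth predicted by \eqref{eq.AS} can take place only
along a set of indices of density zero.

A lower bound on the number of zeros cannot hold for all initial
data, because the sequence $1,1,1,\dots$ follows Van Eck's rule from
time $2$. Our second result shows that periodicity is the only
obstruction. The bound depends on the number of values and not on
their size.

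\begin{maintheorem}\label{t.lower}
Let $a$ follow Van Eck's rule from time $s$. Suppose that $a$ takes
exactly $D$ distinct values on an interval $I\subset[s,\infty)$ with
more than $2D^{D+1}$ elements. Then $s\ge2$, and there is
$1\le p\le D^{D+1}$ such that
$$
a_{t+p}=a_t\in\{1,\dots,p\}\quad\text{for every } t\ge s-1.
$$
\end{maintheorem}

Van Eck's sequence has $s=1$, so $n\le 2D^{D+1}$ whenever $n$
consecutive terms take $D$ values. For large $n$ this forces
$D>y:=\log n/\log\log n$, because
$$
\log 2+(y+1)\log y=\log n-y\log\log\log n+O(\log\log n)<\log n.
$$
We can also apply Theorem~\ref{t.lower} to a long interval in the
tail of an eventually periodic sequence. Together with \eqref{eq.ZD}
this gives the next statement.

\begin{maincorollary}\label{c.lower}
For all large $n$, any $n$ consecutive terms of Van Eck's sequence
take more than $\log n/\log\log n$ distinct values, and
$Z(n)>\log n/\log\log n$. Moreover, for each $D$ only finitely many
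periodic sequences with $D$ distinct values occur as tails of
sequences following Van Eck's rule.
\end{maincorollary}

Our last two results concern the precision of Theorem~\ref{t.upper}.
The first shows that neither the factor $\log\log n$ nor the leading
constant can be improved.

\begin{mainproposition}\label{p.sharp}
The maximum of $D(n)$ over all sequences dominated from time $1$ is
$(1+o(1))\,n\log\log n/\log n$.
\end{mainproposition}

The second shows that many zeros force terms of every intermediate
size. For Van Eck's sequence and $n\ge3$ put
$$
\rho_n=\frac{Z(n)\log n}{n\log\log n}
\qquad\text{and}\qquad
\nu_n=\frac1n\sum_{i=1}^n\delta_{\log^+a_i/\log n}.
$$
Since $a_i<i$, each $\nu_n$ is a probability measure on $[0,1]$. By
Corollary~\ref{c.density} we have $\limsup\rho_n\le1$.

\begin{maintheorem}\label{t.scales}
For Van Eck's sequence, every $n\ge3$ and all $0\le\alpha<\beta\le1$,
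$$
\nu_n\big((\alpha,\beta]\big)\ge(\beta-\alpha)\rho_n-\frac5{\log\log n}.
$$
In particular, along any subsequence on which $\rho_n\to1$, the
measures $\nu_n$ converge weakly to Lebesgue measure on $[0,1]$.
\end{maintheorem}

We conjecture that $\rho_n\to1$, for the following reason, which is
only heuristic. If $\nu_n$ is close to uniform, then a value $v$
should have frequency about $1/(v\log n)$, and so should be followed
by a term of size about $v\log n$. The climb from a zero to a new
value would then take about $\log n/\log\log n$ steps. The
computation \eqref{eq.Chaffin} gives $\rho_n\approx0.755$ at
$n=10^{12}$.

\section{Preliminaries}\label{s.preliminaries}

\subsection{Return times and entropy}

For an interval $I$, let $I^*$ be the set of those $i\in I$ such that
$a_j=a_i$ for some $j\in I$ with $j<i$. If $I$ has $n$ elements and
the value $v$ occurs in $I$ at the indices $i_1<\dots<i_q$, then
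\begin{equation}\label{eq.Kac}
\sum_{i\in I^*,\ a_i=v}R_i=\sum_{r=2}^q(i_r-i_{r-1})<n.
\end{equation}
This is the form that Kac's lemma takes for a single sequence. It
implies a weighted version of the entropy bound of
\cite{BSTW86,El87}.

\begin{lemma}\label{l.entropy}
Let $a$ be any sequence and $I$ an interval with $n$ elements. Let
$V$ be a finite set of values, let $w:V\to(0,\infty)$, and put
$N=\#\{i\in I:a_i\in V\}$. Then for every $H\ge1$,
$$
\sum_{i\in I^*,\ a_i\in V}\log^+\frac{R_i}{w(a_i)}
\le N\log H+\frac{n}{eH}\sum_{v\in V}\frac1{w(v)}.
$$
\end{lemma}

\begin{proof}
For $x>0$ we have $\log^+x\le x/e$, and therefore
$$
\log^+x\le\log H+\log^+\frac xH\le\log H+\frac{x}{eH}.
$$
Apply this with $x=R_i/w(a_i)$, sum over $i$, and use \eqref{eq.Kac}
for each $v\in V$.
\end{proof}

\subsection{Combinatorial lemmas}

In this subsection $a$ follows Van Eck's rule from time $s$. We first
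bound the number of words of a given length, uniformly in that
length.

\begin{lemma}\label{l.words}
Suppose that $a$ takes exactly $D$ distinct values on an interval
$I\subset[s,\infty)$. For every $L\ge1$ there are at most $D^{D+1}$
distinct words $(a_j,\dots,a_{j+L})$ with $j,j+L\in I$.
\end{lemma}

\begin{proof}
Let $S$ be the set of values taken on $I$. Given a word as in the
statement, call a position $t$ with $j\le t<j+L$ \emph{free} if $a_t$
does not occur among $a_j,\dots,a_{t-1}$. Free positions carry
distinct values, so there are at most $D$ of them. Form the list
consisting of $a_j$ followed by the terms $a_{t+1}$, where $t$ runs
through the free positions in increasing order. Pad this list with a
fixed element of $S$ to obtain an element of $S^{D+1}$.

The list determines the word. Indeed, it gives $a_j$. Suppose that
$a_j,\dots,a_t$ have been recovered, with $t<j+L$. These terms show
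whether $t$ is free. If it is, then $a_{t+1}$ is the first unused
entry of the list. If it is not, then the latest earlier occurrence
of $a_t$ lies among the recovered terms, and $a_{t+1}=R_t$ can be read
from them.
\end{proof}

The second lemma is essentially Van Eck's argument~\cite{OEIS1} for
the existence of infinitely many zeros. We need it for a finite
repetition and arbitrary initial data, so we include the proof.

\begin{lemma}\label{l.periodic}
Let $j\ge s$ and $p\ge1$, and suppose that $a_t=a_{t+p}$ for
$j\le t\le j+p$. Then $s\ge2$ and $a_{t+p}=a_t\in\{1,\dots,p\}$ for
every $t\ge s-1$.
\end{lemma}

\begin{proof}
Suppose that $a_t=a_{t+p}$ for $j\le t\le u$, where $u\ge j+p$. The
words $(a_{u-p},\dots,a_u)$ and $(a_u,\dots,a_{u+p})$ coincide, and
each of them begins and ends with the same value. Hence
$R_u=R_{u+p}\in\{1,\dots,p\}$, that is,
$a_{u+1}=a_{u+p+1}\in\{1,\dots,p\}$. By induction, $a_t=a_{t+p}$ for
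all $t\ge j$, and $a_t\in\{1,\dots,p\}$ for all $t>j+p$.

Now let $k\ge s$ be any index such that $a_t=a_{t+p}$ for all
$t\ge k$. Let $z\ge1$ be least with $a_{k+p-1+z}=a_{k+p-1}$. Such a
$z$ exists by periodicity. Then $R_{k+p-1+z}=z$, so that
$$
R_{k+z-1}=a_{k+z}=a_{k+p+z}=R_{k+p-1+z}=z.
$$
The first equality holds because $k+z-1\ge s$. By the definition of
the return time it follows that $k-1\ge1$ and
$$
a_{k-1}=a_{k+z-1}=a_{k+p+z-1}=a_{k+p-1}.
$$
So the periodicity extends to the index $k-1$. Applying this for
$k=j,j-1,\dots,s$ we find that $s\ge2$ and that $a_t=a_{t+p}$ for all
$t\ge s-1$. All these terms lie in $\{1,\dots,p\}$ by periodicity and
the first paragraph.
\end{proof}

\section{Return times and new values}\label{s.zeros}

We now prove the upper and lower bounds for the number of new values.

\subsection{Proof of Theorem~\ref{t.upper}}

We prove a more general estimate, which will also give
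Theorem~\ref{t.scales}. It bounds the number of fresh indices in
terms of the time that the sequence spends between two given levels.

\begin{lemma}\label{l.main}
Let $a$ be dominated from time $s$ and let $I\subset[s,\infty)$ be an
interval with $n$ elements. Given real numbers $1\le A<B\le n$, put
$$
\La=\log\frac BA\qquad\text{and}\qquad N=\#\{i\in I:A<a_i\le B\}.
$$
Then
\begin{equation}\label{eq.main}
F(I)\,\La\le N\log(1+\La)+3n.
\end{equation}
\end{lemma}

\begin{proof}
Consider the truncated logarithm and its increments along the
sequence,
$$
\psi(v)=\log\min\{\max\{v,A\},B\}
\qquad\text{and}\qquad
\Delta_i=\psi(a_{i+1})-\psi(a_i).
$$
The function $\psi$ is non-decreasing and takes values in
$[\log A,\log B]$. The sum of the increments over $I$ telescopes, so
\begin{equation}\label{eq.telescope}
\sum_{i\in I}\Delta_i\ge-\La.
\end{equation}
We bound this sum from above, treating $I\setminus I^*$ and $I^*$
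separately.

Every index satisfies $\Delta_i\le\log B-\psi(a_i)$. If $i\in I$ is
fresh, then $i\notin I^*$, and $a_{i+1}=0$ by domination. In that
case $\Delta_i=\log B-\psi(a_i)-\La$. The values $a_i$ with
$i\in I\setminus I^*$ are pairwise distinct, and therefore
$$
\sum_{i\in I\setminus I^*}\Delta_i
\le-F(I)\La+\sum_{v=0}^\infty\big(\log B-\psi(v)\big).
$$
In the last sum the term $v=0$ equals $\La$ and the terms with $v>B$
vanish. The remaining terms add up to at most
$\sum_{1\le v\le B}\log(B/v)\le\int_0^B\log(B/t)\,dt=B$. Thus
\begin{equation}\label{eq.first}
\sum_{i\in I\setminus I^*}\Delta_i\le-F(I)\La+\La+B.
\end{equation}

Now let $i\in I^*$. If $a_i>B$ then $\Delta_i\le0$. If $a_i\le B$
then $\psi(a_i)=\log w(a_i)$, where $w(v)=\max\{v,A\}$. Domination
gives
$$
\psi(a_{i+1})\le\log\max\{R_i,A\}\le\log\max\{R_i,w(a_i)\},
$$
so that $\Delta_i\le\log^+\big(R_i/w(a_i)\big)$. We apply
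Lemma~\ref{l.entropy} twice with this weight. First take $H=1$ and
let $V$ be the set of integers in $[0,A]$. Here
$\sum_{v\in V}1/w(v)\le(A+1)/A\le2$, and so
\begin{equation}\label{eq.low}
\sum_{i\in I^*,\ a_i\le A}\Delta_i\le\frac{2n}e.
\end{equation}
Then take $H=1+\La$ and let $V$ be the set of integers in $(A,B]$.
Here $\sum_{v\in V}1/w(v)\le1+\int_A^Bdt/t=H$, and so
\begin{equation}\label{eq.middle}
\sum_{i\in I^*,\ A<a_i\le B}\Delta_i\le N\log(1+\La)+\frac ne.
\end{equation}

Combining \eqref{eq.telescope}--\eqref{eq.middle} we obtain
$$
F(I)\La\le N\log(1+\La)+\frac{3n}e+2\La+B.
$$
Finally, $\La\le\log n\le n/e$, $B\le n$ and $1+5/e<3$, which proves
\eqref{eq.main}.
\end{proof}

To deduce the theorem take $A=1$ and $B=n$. For $n\ge3$ we have
$\log n>1$, and hence
\begin{equation}\label{eq.loglog}
\log(1+\log n)\le\log(2\log n)\le\log\log n+1.
\end{equation}
Since $N\le n$, inequality \eqref{eq.main} gives
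$F(I)\log n\le n(\log\log n+4)$. \qed

\subsection{Proof of Theorem~\ref{t.lower}}

Put $K=D^{D+1}$ and let $m$ be the first element of $I$. By
hypothesis $m+2K\in I$. So Lemma~\ref{l.words} applies to the $K+1$
words
$$
(a_j,\dots,a_{j+K}),\qquad m\le j\le m+K,
$$
and two of them are equal. Say that they start at $j$ and $j+p$,
where $1\le p\le K$. Then $a_t=a_{t+p}$ for $j\le t\le j+K$, and in
particular for $j\le t\le j+p$. Since $j\ge s$, the theorem follows
from Lemma~\ref{l.periodic}. \qed

\section{Optimality and applications to the distribution of the terms}
\label{s.applications}

It remains to prove Proposition~\ref{p.sharp} and
Theorem~\ref{t.scales}.

\subsection{Proof of Proposition~\ref{p.sharp}}

The upper bound is Theorem~\ref{t.upper}. For the lower bound, fix an
integer $b\ge2$ and split $\{1,\dots,b^b\}$ into the intervals
$$
J_0=\{1\}\qquad\text{and}\qquad
J_l=\{b^{l-1}+1,\dots,b^l\}\quad(1\le l\le b).
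$$
Let $P_l=\#J_l$ and $G=b+2$. Since $(b+2)(b-1)\ge b^2$, we have
\begin{equation}\label{eq.ladder}
GP_l\ge b^{l+1}\qquad(0\le l\le b).
\end{equation}
For $1\le k\le b^b$ define $\ell(k)$ by $k\in J_{\ell(k)}$. For
$0\le l\le\ell(k)$ let $v_l(k)$ be the element of $J_l$ that is
congruent to $k$ modulo $P_l$. Thus $v_0(k)=1$ and
$v_{\ell(k)}(k)=k$. Let
$$
W_k=\big(v_0(k),v_1(k),\dots,v_{\ell(k)}(k),0,\dots,0\big),
$$
where the number of zeros is chosen so that $W_k$ has length $G$.
There is at least one zero, because $\ell(k)\le b$. Let $a$ consist
of two zeros, followed by the words $W_1,W_2,\dots,W_{b^b}$, followed
by infinitely many zeros.

We check that $a_{i+1}\le R_i$ for every $i\ge 1$. This is clear if
$a_{i+1}=0$. If $a_{i+1}=v_0(k)=1$, then $i\ge2$ and $a_i=0=a_1$, so
$R_i\ge1$. In the remaining case $a_i=v_l(k)$ and
$a_{i+1}=v_{l+1}(k)$ are consecutive entries of some $W_k$, with
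$l<\ell(k)$. The value $v_l(k)$ occurs exactly in the words $W_{k'}$
with $k'\ge\min J_l$ and $k'\equiv k\pmod{P_l}$, once in each and
always at the same place. Since $k>b^l$, we have $k-P_l\ge\min J_l$.
Hence, by \eqref{eq.ladder},
$$
R_i=GP_l\ge b^{l+1}\ge v_{l+1}(k).
$$
So $a$ is dominated from time $1$.

Given a large $n$, let $b$ be least with $b^b\ge n$. Then
$b=(1+o(1))\log n/\log\log n$. The first $n$ terms of $a$ contain the
words $W_k$ with $k\le(n-2)/G$, and $W_k$ contains the value $k$.
Therefore
$$
D(n)\ge\Big\lfloor\frac{n-2}{b+2}\Big\rfloor
=(1+o(1))\,\frac{n\log\log n}{\log n},
$$
as required. \qed

\subsection{Proof of Theorem~\ref{t.scales}}

Apply Lemma~\ref{l.main} with $I=\{1,\dots,n\}$, $A=n^\alpha$ and
$B=n^\beta$. Then $\La=(\beta-\alpha)\log n\le\log n$ and
$N=n\,\nu_n((\alpha,\beta])\le n$. By \eqref{eq.ZD} we have
$Z(n)\le F(I)+1$. So \eqref{eq.main} and \eqref{eq.loglog} give
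$$
(\beta-\alpha)Z(n)\log n\le N(\log\log n+1)+3n+\log n
\le N\log\log n+5n.
$$
Dividing by $n\log\log n$ proves the inequality in the theorem.

Suppose now that $\rho_n\to1$ along a subsequence, and let $0<t<1$.
Along that subsequence $\nu_n([0,t])\ge t-o(1)$ and
$\nu_n((t,1])\ge1-t-o(1)$. The two left-hand sides add up to one, so
$\nu_n([0,t])\to t$. Hence $\nu_n$ converges weakly to Lebesgue
measure. \qed

\end{document}
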